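\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Proba}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\excur}{\mathcal{E}_\ell}
\newcommand{\len}{\operatorname{length}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{Time constant and large deviations for the chemical distance\\ of planar Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

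\begin{document}
\maketitle

\begin{abstract}
We consider the excursion set $\excur=\{f\geq-\ell\}$ of a smooth planar Gaussian field $f=q\star W$ at a supercritical level $\ell>0$. We prove that the chemical distance between two distant connected points is asymptotic to $\mu(\ell)$ times their Euclidean distance, where $\mu(\ell)>1$ is deterministic and continuous in $\ell$. For a class of analytic fields that contains the Bargmann-Fock field, deviations on either side have exponentially small probability, as in the theorems of Antal--Pisztora and Garet--Marchand for Bernoulli percolation. When $q$ is only of class $\cC^m$, the lower tail remains exponential and we bound the upper tail by a power with exponent about $m^3/6$. We show by an example that this tail need not decay faster than a power, and that the order $m^3$ cannot be improved.
\end{abstract}

\tableofcontents

\section{Introduction}
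This article is about the length of shortest paths in the excursion set of a planar Gaussian field. The results we aim for are modelled on Bernoulli percolation, so we first recall what happens there.

Keep each edge of $\Z^2$ independently with probability $p$. When $p>1/2$ the resulting graph has a unique infinite cluster. Its graph distance $d_{\rm chem}$ is called the chemical distance, and we write $x\leftrightarrow y$ when $d_{\rm chem}(x,y)$ is finite. Antal and Pisztora \cite{AP96} proved that, for a large enough constant $\rho$, the probability that $\rho|x|<d_{\rm chem}(0,x)<\infty$ is exponentially small in the Euclidean norm $|x|$. Garet and Marchand later found the exact threshold.

\begin{theorem}[Chemical distance for Bernoulli percolation \cite{AP96,GM07}]\label{thm:bernoulli}
If $p>1/2$, there is a norm $\mu_p$ such that for every $\eps>0$ there are $c,C>0$ with
\[
\forall x\in\Z^2,\quad \Proba{0\leftrightarrow x,\ |d_{\rm chem}(0,x)-\mu_p(x)|>\eps|x|}\leq Ce^{-c|x|}.
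\]
\end{theorem}

We prove that this statement holds for the Bargmann-Fock field, and we describe what remains of it for fields with finitely many derivatives.

\subsection{Notations and main results}
Let $W$ be a planar white noise and let $f=q\star W$. This is a centered stationary Gaussian field with covariance $q\star q$. We work under the following hypothesis.

\begin{assumption}[Depends on an integer $m\geq3$]\label{ass:main}
\leavevmode
\begin{itemize}
\item The function $q$ is radial, non-negative and not identically zero.
\item $q\in\cC^m(\R^2)$, and $\partial^\alpha q\in L^2(\R^2)$ for $|\alpha|\leq m$.
\item $|q(x)|+|\nabla q(x)|\leq C(1+|x|)^{-\beta}$ for some $\beta>2$.
\item The derivatives of order $2$ and $3$ of $q$ are $O(|x|^{-\beta'})$ for some $\beta'>1$.
\end{itemize}
\end{assumption}

The first three items are the hypotheses of \cite{V23}. The last one is a standing assumption of \cite{MV20}. It serves only to quote the crossing estimates of that paper (Theorem \ref{thm:crossing} below), on which \cite{V23} relies as well. For the exponential upper tail we need more regularity.

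\begin{assumption}[Analyticity]\label{ass:analytic}
For some $b_0>0$, the function $q$ extends holomorphically to $\{x+iy\in\mathbb C^2:|y|<b_0\}$, and $|q(x+iy)|\leq C(1+|x|)^{-\beta}$ on this set, with $\beta>2$.
\end{assumption}

Both assumptions hold for the Bargmann-Fock field, where $q(x)=\sqrt{2/\pi}\,e^{-|x|^2}$. They also hold for $q(x)=(1+|x|^2)^{-\beta/2}$ with $\beta>2$, whose correlations decay only polynomially.

For $\ell\in\R$ let $\excur=\{x\in\R^2:f(x)\geq-\ell\}$. Almost surely, $\excur$ has no unbounded component if $\ell\leq0$, and exactly one if $\ell>0$ \cite{MV20}. We write $x\leftrightarrow y$ if $x$ and $y$ lie in the same component of $\excur$. The \emph{chemical distance} $d_\ell(x,y)\in[0,\infty]$ is the infimum of the lengths of the rectifiable paths from $x$ to $y$ in $\excur$. Our starting point is a theorem of Vernotte.

\begin{theorem}[\cite{V23}]\label{thm:vernotte}
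Under Assumption \ref{ass:main}, for $\ell>0$ and $0<\delta<1$ there is $C>0$ such that for $|x|>3$,
\[
\Proba{0\leftrightarrow x,\ d_\ell(0,x)>|x|\log^{3/2+\delta}|x|}\leq C|x|^{-m}\log^{(m-1)/2}|x|.
\]
\end{theorem}

Our main result replaces the logarithmic factor by the optimal constant and improves the decay. Set
\[
\nu_m=\frac{m(m+1)(m+2)}{6}-2,\qquad\text{so that }\nu_3=8,\ \nu_4=18,\ \nu_5=33.
\]

\begin{theorem}\label{thm:main}
Let $q$ satisfy Assumption \ref{ass:main} for some $m\geq3$. There is a continuous non-increasing function $\mu:(0,\infty)\to(1,\infty)$ with the following property. For all $\ell>0$, $\eps>0$ and $\nu<\nu_m$, there are $c,C>0$ such that for all $|x|\geq1$ and all $t\geq(\mu(\ell)+\eps)|x|$,
\begin{align}
\Proba{d_\ell(0,x)\leq(\mu(\ell)-\eps)|x|}&\leq Ce^{-c|x|},\label{eq:lower}\\
\Proba{0\leftrightarrow x,\ d_\ell(0,x)>t}&\leq Ct^{-\nu}.\label{eq:poly}
\end{align}
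If $q$ also satisfies Assumption \ref{ass:analytic}, then
\begin{equation}\label{eq:exp}
\Proba{0\leftrightarrow x,\ d_\ell(0,x)>t}\leq Ce^{-ct}.
\end{equation}
In both cases, almost surely, for every $u$ in the unbounded component of $\excur$, we have $d_\ell(u,v)/|v|\to\mu(\ell)$ as $v\to\infty$ in this component.
\end{theorem}

Our second result shows that the two upper tail bounds have the right form.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item Under Assumption \ref{ass:main}, for each $\ell>0$ there is $C>0$ such that $\Proba{0\leftrightarrow x,\ d_\ell(0,x)>t}\geq e^{-Ct}$ whenever $t\geq|x|\geq C$.
\item There is a universal constant $C_0$ such that for every $m\geq3$ one can find a compactly supported $q$ satisfying Assumption \ref{ass:main} for this $m$, and points $x_k\to\infty$, with the following property. For every $\ell>0$ and all large $k$,
\[
\Proba{0\leftrightarrow x_k,\ d_\ell(0,x_k)\geq|x_k|^2}\geq|x_k|^{-C_0m^3}.
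\]
\end{enumerate}
\end{theorem}

\begin{remark}
In particular the Antal--Pisztora estimate is false under the hypotheses of Theorem \ref{thm:vernotte} alone, even for fields with finite range of dependence. We do not claim that $\nu_m$ is the exact optimal exponent, only that it has the right order in $m$.
\end{remark}

\subsection{Comments on Theorem \ref{thm:main} and strategy of the proof}
Two later papers are close to Theorem \ref{thm:vernotte}. In \cite{V25} it is extended to higher dimensions for part of the supercritical phase, again with a logarithmic factor and a polynomial bound. In \cite{V26} a linear estimate is proved for a related planar model, the slope field of $f$. That estimate holds for almost every supercritical level, with an unspecified constant and an error probability $O(|x|^{-1+\eps})$. It uses the renormalization of \cite{DRS14}, which gives linear bounds and shape theorems for correlated lattice models, but not exponential decay. As far as we know, neither a time constant nor an exponential bound was available for $d_\ell$. We only treat the plane.

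The proof separates the bulk of a path from its two ends. In Section \ref{sec:global} we cover the complement of $\excur$ by small \emph{bad} cells, and we show that their clusters satisfy an exponential bound, jointly in any number of starting points. As in \cite{AP96}, a path that leaves $\excur$ can then be repaired by going around bad clusters. The detours are polygonal, so oscillations of $f$ at small scales do not affect them. Correlations are handled by truncating $q$, as in \cite{MV20,Sev22,MS22}.

In Section \ref{sec:time} we study paths that may leave $\excur$ in a small proportion of the cells they visit. Pushing such a path along the gradient of the field moves it to a harder level with almost no change of length. Gaussian isoperimetry then turns the law of large numbers into exponential bounds on both sides. The use of isoperimetry together with a stability property is inspired by Nazarov and Sodin \cite{NS09}. Modifying paths to prove continuity of a time constant is an idea from \cite{CK81,GMPT17}.

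All estimates up to that point are exponential for every $m\geq3$. Further regularity matters only for joining $0$ and $x$ to the bulk, which is done in Section \ref{sec:local}. We borrow from \cite{V23} the idea of bounding this cost by the length of level lines. In place of the moment bounds of \cite{GS23,AL23} used there, we prove that this length has all moments of order less than $\nu_m$, and joint exponential moments in the analytic case. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}, where we place a tiny copy of critical percolation around the origin.

Throughout, $D(x,t)$ is a closed disc, $|S|$ is the cardinality of a set $S$, and $\|g\|_{\cC^j(U)}=\max_{i\leq j}\sup_U|D^ig|$ with operator norms. Constants $c,C>0$ may change from line to line. Assumption \ref{ass:main} is always in force.

\section{Bad cells and the global structure}\label{sec:global}
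A \emph{cell} is a square $z+[0,a]^2$ with $z\in a\Z^2$. The mesh $a\leq1/2$ is the inverse of an integer and will be fixed after Proposition \ref{prop:peierls}. Given an integer $r\geq 2$, a \emph{block} is a square $B=z+[0,r]^2$ with $z\in r\Z^2$, and $3B$ is the concentric square of side $3r$. Two cells, or two blocks, are adjacent if they intersect.

\subsection{Gaussian estimates and truncation of the field}
We use freely the Kolmogorov, Dudley and Borell--TIS estimates (see \cite{Bog98}). They show that $f$ is almost surely $\cC^{m-1}$, and that for $\alpha<1$ the $\alpha$-H\"older constant of $D^{m-1}f$ on a unit square has Gaussian tails. The Fourier transform of $q$ is continuous and positive at $0$, so the vector $(\partial^\alpha f(0))_{|\alpha|\leq m-1}$ is non-degenerate. By Bulinskaya's lemma, a given level is almost surely a regular value of $f$. The covariance tends to $0$, so $f$ is mixing. Applying this to the events that $0$ and $x$ lie in the unbounded component, we get for $\ell>0$
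\begin{equation}\label{eq:connect}
\liminf_{x\to\infty}\Proba{0\leftrightarrow x}>0.
\end{equation}
We also need two consequences of the Cameron--Martin formula for $h=q\star\psi$ with $\psi\in L^2$. First, the laws of $f$ and $f+h$ are equivalent and at total variation distance at most $\|\psi\|_2$. Second, for every symmetric Borel set $\mathcal A$ of functions,
\begin{equation}\label{eq:CM}
\Proba{f\in h+\mathcal A}\geq e^{-\|\psi\|_2^2/2}\,\Proba{f\in\mathcal A}.
\end{equation}

\begin{lemma}\label{lem:iso}
Let $\mathcal A$ be a Borel set of continuous functions with $\Proba{f\in\mathcal A}\geq p>0$, and let $\delta,k>0$. Outside an event of probability at most $C_pe^{-c\delta^2k}$, there is $g\in\mathcal A$ such that $\sup_Q|f-g|\leq\delta$ for all but at most $k$ cells $Q$. Here $c$ depends only on $q$ and $a$, and $C_p$ only on $p$.
\end{lemma}
\begin{proof}
Let $\Phi$ be the standard normal distribution function. The Gaussian isoperimetric inequality \cite{Bog98} says that, with probability at least $\Phi(\Phi^{-1}(p)+t)\geq1-C_pe^{-t^2/4}$, we can write $f=g+q\star\psi$ with $g\in\mathcal A$ and $\|\psi\|_2\leq t$. Let $z_Q$ be the center of $Q$. By the Cauchy--Schwarz inequality, and since $\beta>2$,
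\[
\sum_Q\sup_Q|q\star\psi|^2\leq C\sum_Q\int(1+|z_Q-y|)^{-\beta}\psi(y)^2\,dy\leq C_1t^2.
\]
Take $t^2=\delta^2k/C_1$.
\end{proof}

\begin{lemma}\label{lem:nondeg}
There are $\Delta,c>0$ such that, for any points $y_1,\dots,y_k$ at mutual distances at least $\Delta$, the covariance matrix of $(f(y_i),\nabla f(y_i))_{i\leq k}$ is at least $c\,\mathrm{Id}$.
\end{lemma}
\begin{proof}
The diagonal $3\times3$ submatrices all equal one positive definite matrix. The $(i,j)$ submatrix has norm at most $C|y_i-y_j|^{-\beta}$. The sum of these norms over $j\neq i$ is at most $C\Delta^{-\beta}$, which bounds the operator norm of the off-diagonal part.
\end{proof}

Fix a smooth function $\chi:\R^2\to[0,1]$, equal to $1$ on $D(0,1/4)$ and supported in $D(0,1/2)$. Set $f_r=(q\,\chi(\cdot/r))\star W$. The restrictions of $f_r$ to sets at mutual distances at least $r$ are independent. Hence the blocks split into $16$ classes, within each of which the restrictions $f_r|_{3B}$ are independent.

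\begin{definition}
A block $B$ is \emph{rough} if $\|f-f_r\|_{\cC^1(3B)}>r^{-1/2}$ or $\|f_r\|_{\cC^2(3B)}>\log r$.
\end{definition}

\begin{lemma}\label{lem:rough}
There is $c>0$ such that for all large $r$ and every finite set $A$ of blocks,
\[
\Proba{\text{all blocks of $A$ are rough}}\leq\exp(-c|A|\log^2r).
\]
\end{lemma}
\begin{proof}
Write $f-f_r=p\star W$, so that $|p(y)|+|\nabla p(y)|\leq C(r+|y|)^{-\beta}$. The derivatives of order at most $3$ of $p$ and of $q-p$ are bounded in $L^2$, uniformly in $r$. The field $f-f_r$ and its gradient thus have variance at most $Cr^{-2}$, and they are $C$-Lipschitz as maps into $L^2(\mathbb P)$. Dudley's bound gives $\E\|f-f_r\|_{\cC^1(3B)}\leq Cr^{-1}\sqrt{\log r}$.

For a finite set $A'$ of blocks, $\sum_{B\in A'}\|f-f_r\|_{\cC^1(3B)}$ is a supremum of centered Gaussian variables. The variance of each of them is at most
\[
C\int\Big(\sum_{B\in A'}(r+|y_B-y|)^{-\beta}\Big)^2dy\leq Cr^{-\beta}\cdot|A'|r^{2-\beta}\leq Cr^{-2}|A'|,
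\]
for some points $y_B\in3B$. By Borell--TIS, the first condition of the definition holds for all $B\in A'$ with probability at most $e^{-cr|A'|}$.

For one block, the second condition has probability at most $Cr^2e^{-c\log^2r}$, by Borell--TIS on unit squares. By independence, it holds for all $B\in A'$ with probability at most $(Cr^2e^{-c\log^2r})^{|A'|/16}$. If all blocks of $A$ are rough, one of the two conditions holds on at least half of $A$. A union bound over the subsets of $A$ ends the proof.
\end{proof}

\subsection{Crossing events and bad clusters}
Let $\mathrm{Cross}_\ell(s,s')$ be the event that a path in $\excur\cap([0,s]\times[0,s'])$ joins the two vertical sides of this rectangle.

\begin{theorem}[{\cite[Theorem 1.11]{MV20}}]\label{thm:crossing}
Let $s>0$. If $\ell>0$, then $\Proba{\mathrm{Cross}_\ell(sr,r)}\to1$ as $r\to\infty$. Moreover $\Proba{\mathrm{Cross}_0(sr,r)}$ is bounded away from $0$ and $1$, uniformly in $r>0$.
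\end{theorem}

Fix $\ell_0>0$. Until the end of Section \ref{sec:proof}, all levels satisfy $\ell\geq\ell_0$.

\begin{definition}
A cell $Q$ is \emph{bad} if $\min_Qf\leq-\ell_0$. A \emph{bad cluster} is a connected component of the set of bad cells. For a set $S$ of cells, $\cC(S)$ is the union of the bad clusters that contain a cell of $S$.
\end{definition}

\begin{proposition}\label{prop:peierls}
For every small enough mesh $a$ there are $c,C>0$ such that, for every finite set $S$ of cells and every $t\geq0$,
\[
\Proba{|\cC(S)|\geq t}\leq e^{C|S|-ct}.
\]
\end{proposition}
\begin{proof}
Call a block $B$ \emph{crossed} if a chain of adjacent bad cells in $3B$ joins $B$ to the boundary of $3B$. Let $F_B$ be the same event with bad cells replaced by cells on which $\min f_r\leq-3\ell_0/4$. Assume that $r^{-1/2}\leq\ell_0/4$. Then a crossed block is rough or satisfies $F_B$.

Suppose that $F_B$ holds, that $B$ is not rough, and that $f$ oscillates by at most $\ell_0/8$ on each cell of $3B$. Then $f\leq-3\ell_0/8$ on a connected set joining $B$ to the boundary of $3B$. So one of the four $3r\times r$ rectangles around $B$ is not crossed lengthwise by $\mathcal E_{\ell_0/4}$. By Theorem \ref{thm:crossing} and Lemma \ref{lem:rough}, we can therefore make $\Proba{F_B}$ as small as we wish, by taking first $r$ large and then $a$ small. For such a choice and every non-empty finite set $A$ of blocks,
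\[
\Proba{\text{all blocks of $A$ are crossed}}\leq2^{|A|}\left(e^{-c|A|\log^2r}+\Proba{F_B}^{|A|/32}\right)\leq2^{-9|A|}.
\]

Let $S'$ be the set of blocks containing a cell of $S$. Let $X$ be the union of the connected components of crossed blocks that contain a block of $S'$. Explore $X$ from $S'$ by a fixed rule, and stop when $k$ crossed blocks have been found. At most $|S|+8k$ blocks are examined, so there are at most $2^{|S|+8k}$ outcomes. Hence $\Proba{|X|\geq k}\leq2^{|S|-k}$.

If a bad cluster has diameter larger than $5r$, every block containing one of its cells is crossed. The other bad clusters have bounded size. Thus $|\cC(S)|\leq C(|S|+|X|)$, and the result follows.
\end{proof}

We now fix such a mesh $a$, with $a<b_0/2$ if Assumption \ref{ass:analytic} holds.

\subsection{The global structure}
Almost surely all bad clusters are finite. The \emph{obstacle} associated with a bad cluster is the union of its cells and of the bounded components of the complement of this union. Two obstacles are either nested or disjoint, and disjoint obstacles are at distance at least $a$.

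An obstacle and its complement are both connected, so the boundary of an obstacle is connected. This boundary is a union of sides of cells of the cluster. Each of its points also belongs to a cell that is not bad, so it is contained in $\excur$.

\begin{definition}
The \emph{global structure} $\cG$ is the complement of the union of all obstacles.
\end{definition}

\begin{lemma}\label{lem:repair}
Let $\gamma$ be a rectifiable path between two points $u,v\in\cG$, and let $S$ be a finite set of cells covering $\gamma\setminus\excur$. Then
\[
d_\ell(u,v)\leq\len(\gamma)+4a|\cC(S)|.
\]
In particular $\cG$ is contained in a single component of $\excur$.
\end{lemma}
\begin{proof}
Consider in turn the obstacles of the clusters that make up $\cC(S)$. None of them contains $u$ or $v$. If the current path meets the obstacle, replace the part between the first and the last visit by a simple arc of its boundary. In total we add a length at most $4a|\cC(S)|$. A point of the final path either lies on the boundary of an obstacle, or is a point of $\gamma$ outside all the obstacles considered. These obstacles cover $\gamma\setminus\excur$, because a cell that contains a point outside $\excur$ is bad. So the final path lies in $\excur$.
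\end{proof}

For $z\in a\Z^2$, let $\rho_z$ be the smallest $\rho\geq2$ such that $D(z,\rho)$ contains all obstacles meeting $D(z,2)$. If such an obstacle comes from a cluster of $k$ cells, it is contained in $D(z,2+k)$. Applying Proposition \ref{prop:peierls} to single cells, we get
\begin{equation}\label{eq:rho}
\Proba{\rho_z>t}\leq\sum_{k>t-2}Ck^2e^{-ck}\leq Ce^{-ct}\qquad(t\geq 2).
\end{equation}
In particular every obstacle is contained in a maximal one. Since maximal obstacles are disjoint,
\begin{equation}\label{eq:collar}
\text{a point whose distance to a maximal obstacle lies in $(0,a)$ belongs to $\cG$.}
\end{equation}
Let $z^*$ be the first of the points $z+(ja+a/2,\,a/2)$, $j=0,1,\dots$, that belongs to $\cG$. By \eqref{eq:collar} it exists and satisfies $|z^*-z|\leq\rho_z+1$.

\section{The time constant}\label{sec:time}
For a real number $n\geq1$ we write $x_n=(n,0)$ and $z_n=(a\lfloor n/a\rfloor,0)$, and we set
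\[
T_n(\ell)=d_\ell(0^*,z_n^*).
\]
If $\rho_0,\rho_{z_n}\leq t$, the segment $[0^*,z_n^*]$ is covered by a deterministic set of $C(n+t)$ cells. So Lemma \ref{lem:repair}, Proposition \ref{prop:peierls} and \eqref{eq:rho} give
\begin{equation}\label{eq:linear}
\Proba{T_n(\ell)>C(n+t)}\leq Ce^{-ct}\qquad(t\geq0).
\end{equation}
The variables $d_\ell((ja,0)^*,(ka,0)^*)$ therefore form an integrable subadditive family, which is stationary under an ergodic shift. By Kingman's theorem there is a constant $\mu(\ell)\in[1,\infty)$, non-increasing in $\ell$, such that
\begin{equation}\label{eq:kingman}
T_n(\ell)/n\longrightarrow\mu(\ell)\quad\text{almost surely.}
\end{equation}
The goal of this section is to make this convergence exponentially fast.

\subsection{Almost open paths}
\begin{definition}
Let $\cP_n(\ell,\lambda,\theta)$ be the set of continuous functions $g$ for which there exist a path $\gamma$ from $0$ to $x_n$ of length at most $\lambda n$, and a set $S$ of at most $\theta n$ cells, such that $g\geq-\ell$ at every point of $\gamma$ outside the cells of $S$.
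\end{definition}

This set increases with $\ell$, $\lambda$ and $\theta$. By the Arzel\`a--Ascoli theorem it is closed under locally uniform convergence. Extending an almost shortest path from $0^*$ to $z_n^*$ by two segments, we see from \eqref{eq:rho} and \eqref{eq:kingman} that
\begin{equation}\label{eq:typical}
\Proba{f\in\cP_n(\ell,\lambda,\theta)}\to1\qquad\text{for all $\lambda>\mu(\ell)$ and $\theta>0$.}
\end{equation}
To go in the other direction we need to count the possible sets $S$.

\begin{lemma}\label{lem:count}
Let $k\geq1$ and $t>0$. The number of sets of at most $k$ cells that all meet a common path of length at most $t$ started at $0$ is at most $(C(1+t/k))^{2k}$. The same holds for blocks, with $C$ independent of $r$.
\end{lemma}
\begin{proof}
List the squares in the order of their first visit, repeating the last one to obtain $k$ terms. The increments of their lattice coordinates, starting from the origin, form a vector of $\Z^{2k}$ whose $\ell^1$ norm is at most an integer $N\leq C(t+k)$. There are at most $2^{2k}\binom{N+2k}{2k}\leq(C(1+t/k))^{2k}$ such vectors.
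\end{proof}

\begin{proposition}\label{prop:repair}
Given $\eps,\Lambda>0$, there are $\theta,c,C>0$ such that, outside an event of probability at most $Ce^{-cn}$, for all $\ell\geq\ell_0$ and $\lambda\leq\Lambda$,
\[
f\in\cP_n(\ell,\lambda,\theta)\ \Longrightarrow\ T_n(\ell)\leq(\lambda+\eps)n.
\]
\end{proposition}
\begin{proof}
Let $\theta\leq\min(1/2,\eps/8)$. We may assume that $n$ is large and, by \eqref{eq:rho}, that $\rho_0,\rho_{z_n}\leq\theta n$. The segments $[0^*,0]$ and $[x_n,z_n^*]$ then have length at most $\theta n+2$, and they are covered by a deterministic set $S_0$ of $C\theta n$ cells.

By Lemma \ref{lem:count}, there are at most $\exp(C\theta\log(1/\theta)n)$ sets $S$ of at most $\theta n$ cells that all meet a path of length at most $\Lambda n$ started at $0$. For each of them, Proposition \ref{prop:peierls} gives
\[
\Proba{|\cC(S\cup S_0)|\geq\eps n/8}\leq\exp(C\theta n-c\eps n).
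\]
These constants do not depend on $\theta$. So for small $\theta$, outside an event of exponentially small probability, $|\cC(S\cup S_0)|<\eps n/8$ for all these sets $S$. We conclude by applying Lemma \ref{lem:repair} to the path given by $\cP_n(\ell,\lambda,\theta)$, extended by the two segments.
\end{proof}

\subsection{Moving a path to a harder level}
\begin{proposition}\label{prop:push}
Given $\ell,\theta,\Lambda>0$, for every small enough $\delta>0$ the following holds with probability tending to $1$ as $n\to\infty$. For all $\lambda\leq\Lambda$,
\[
f\in\cP_n(\ell+\delta,\lambda,\delta)\ \Longrightarrow\ f\in\cP_n(\ell-\delta,\lambda+\theta,\theta).
\]
\end{proposition}
\begin{proof}
By monotonicity it is enough to find one $\delta>0$. We take a large block size $r$, unrelated to the one used in Proposition \ref{prop:peierls}, and we set
\[
\eta=r^{-1/2},\qquad M=\log r,\qquad s=M^{-2},\qquad\delta=s\eta^2/2.
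\]
In this proof the constants do not depend on $r$.

\emph{Step 1: flat cells are rare.} Call a cell \emph{flat} if its block is not rough and it contains a point $y$ with $|f(y)+\ell|\leq3\eta$ and $|\nabla f(y)|\leq3\eta$. In each cell fix an $(\eta/M)$-net with at most $C(M/\eta)^2$ points. By comparison with $f_r$, a flat cell contains a point of its net where $|f+\ell|$ and $|\nabla f|$ are at most $6\eta$. From any set of $k$ cells we can extract $k'\geq ck$ cells at mutual distances at least $\Delta$. By Lemma \ref{lem:nondeg}, the values of $(f,\nabla f)$ at one point of each of them have a joint density at most $C^{k'}$. So for large $r$, the probability that $k$ given cells are all flat is at most
\[
\left(C(M/\eta)^2\eta^3\right)^{k'}\leq(CM^2\eta)^{ck}.
\]

\emph{Step 2: short paths meet few defects.} Let $k_1=\lceil\theta n/40\rceil$ and $k_2=\lceil\theta a^2n/(40r^2)\rceil$. By Lemmas \ref{lem:count} and \ref{lem:rough}, the probability that some path of length at most $\Lambda n$ started at $0$ meets $k_1$ flat cells or $k_2$ rough blocks is at most
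\[
\left(C(M^2\eta)^c\right)^{k_1}+\left(Cr^4e^{-c\log^2r}\right)^{k_2}.
\]
For fixed large $r$ this tends to $0$ as $n\to\infty$. We assume from now on that there is no such path.

Let $\gamma$ and $S$ be given by $f\in\cP_n(\ell+\delta,\lambda,\delta)$. Let $S'$ consist of $S$, the flat cells met by $\gamma$, and all cells of the rough blocks met by $\gamma$. For large $r$ we have $\delta\leq\theta/40$, so $|S'|\leq3\theta n/40$.

\emph{Step 3: pushing the path.} On the union of the blocks that are not rough, $\nabla f_r$ is bounded by $M$ and is $2M$-Lipschitz. Using Kirszbraun's theorem and the projection on $D(0,M)$, extend it to a vector field $V$ on $\R^2$ with the same two properties. The map $\Psi(y)=y+sV(y)$ is $(1+2/M)$-Lipschitz, and it moves points by at most $1/M\leq a$.

Let $y$ be a point of $\gamma$ outside the cells of $S'$, and let $v=|V(y)|=|\nabla f_r(y)|$. For $0\leq t\leq s$ we have $|\nabla f(y+tV(y))-V(y)|\leq\eta+sMv\leq\eta+v/4$. Hence
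\[
f(\Psi(y))-f(y)\geq sv\left(\tfrac34v-\eta\right).
\]
Recall that $f(y)\geq-\ell-\delta$. If $|\nabla f(y)|>3\eta$, then $v\geq2\eta$, and the right-hand side is at least $s\eta^2=2\delta$. Otherwise $f(y)>-\ell+3\eta$, because $y$ is not in a flat cell, and the right-hand side is at least $-s\eta^2/3$. In both cases $f(\Psi(y))\geq-\ell+\delta$.

Extend $\Psi\circ\gamma$ by the segments $[0,\Psi(0)]$ and $[\Psi(x_n),x_n]$. For large $r$, the new path has length at most $(1+2/M)\lambda n+2/M\leq(\lambda+\theta)n$. On this path $f\geq-\ell+\delta$ outside at most $9|S'|+18$ cells, which is less than $\theta n$ for large $n$.
\end{proof}

\subsection{Large deviations in the bulk}
\begin{proposition}\label{prop:bulk}
The function $\mu$ is continuous on $(\ell_0,\infty)$. For $\ell>\ell_0$ and $\eps>0$ there are $c,C>0$ such that for all $n\geq1$,
\begin{gather}
\Proba{T_n(\ell)>t}\leq Ce^{-ct}\qquad\text{for all }t\geq(\mu(\ell)+\eps)n,\label{eq:bulkup}\\
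\Proba{\exists u\in D(0,1),\ \exists v\in D(x_n,1),\ d_\ell(u,v)\leq(\mu(\ell)-\eps)n}\leq Ce^{-cn}.\label{eq:bulklow}
\end{gather}
\end{proposition}
\begin{proof}
Write $\mu=\mu(\ell)$. It is enough to take $\eps<1/5$ and to prove the bounds with $4\eps$ in place of $\eps$. Let $\Lambda=\mu+1$, and let $\theta\leq\eps$ be given by Proposition \ref{prop:repair}. Let $\delta\leq\ell-\ell_0$ be given by Proposition \ref{prop:push} applied with $\theta/2$. Then
\begin{align}
\Proba{f\in\cP_n(\ell-\delta,\mu+2\eps,\theta/2)}&\to1,\label{eq:A}\\
\Proba{f\in\cP_n(\ell+\delta,\mu-3\eps,\delta)}&\to0.\label{eq:B}
\end{align}
Indeed, \eqref{eq:A} follows from \eqref{eq:typical} and Proposition \ref{prop:push}. By Propositions \ref{prop:push} and \ref{prop:repair}, the event in \eqref{eq:B} implies $T_n(\ell)\leq(\mu-\eps)n$, up to an event of vanishing probability. So \eqref{eq:B} follows from \eqref{eq:kingman}.

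Proposition \ref{prop:repair} at level $\ell-\delta$ and \eqref{eq:A} give $\mu(\ell-\delta)\leq\mu+3\eps$. Comparing \eqref{eq:B} with \eqref{eq:typical} at level $\ell+\delta$ gives $\mu(\ell+\delta)\geq\mu-3\eps$. As $\mu$ is monotone, it is continuous at $\ell$.

Apply Lemma \ref{lem:iso} to the set in \eqref{eq:A}, with $k=\theta n/2$. Outside an event of probability $Ce^{-cn}$ we obtain $f\in\cP_n(\ell,\mu+2\eps,\theta)$. By Proposition \ref{prop:repair}, it follows that $\Proba{T_n(\ell)>(\mu+3\eps)n}\leq Ce^{-cn}$. This proves \eqref{eq:bulkup} when $t/n$ is bounded, and \eqref{eq:linear} covers large $t/n$.

Finally apply Lemma \ref{lem:iso} to the complement of the set in \eqref{eq:B}, with $k=\delta n/2$. We obtain $\Proba{f\in\cP_n(\ell,\mu-3\eps,\delta/2)}\leq Ce^{-cn}$. For large $n$, this event occurs as soon as $d_\ell(u,v)\leq(\mu-4\eps)n$ for some $u\in D(0,1)$ and $v\in D(x_n,1)$.
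\end{proof}

\section{Local control around the endpoints}\label{sec:local}
Fix $\ell\geq\ell_0$. The components of $\{f=-\ell\}$ are called \emph{level lines}. Each of them is covered by one bad cluster. Almost surely they are thus $\cC^1$ Jordan curves, only finitely many of them meet a given compact set, and $f+\ell$ changes sign across each of them. Let $L_Q$ be the length of $\{f=-\ell\}\cap Q$.

For $z\in a\Z^2$, let $\Sigma_z$ be the set of points within distance $2$ of the segment $[z,z+(\rho_z+1,0)]$. It is convex, it has diameter $\rho_z+5$, and it contains $D(z,2)$ and $z^*$. Let $S_z$ be the set of cells meeting $\Sigma_z$, and set
\[
Y_z=\rho_z+5+\sum_{Q\in\cC(S_z)}L_Q.
\]
The law of $Y_z$ does not depend on $z$.

\subsection{Two deterministic arguments}
The first lemma is a variant of the boundary-following argument of \cite{V23}.

\begin{lemma}\label{lem:decomp}
Almost surely, for all $u\in D(0,1)$ and $v\in D(x_n,1)$ with $u\leftrightarrow v$,
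\[
d_\ell(u,v)\leq Y_0+T_n(\ell)+Y_{z_n}.
\]
\end{lemma}
\begin{proof}
We first show that $d_\ell(y,y')\leq Y_z$ when $y,y'\in\Sigma_z$ lie in the same component $K$ of $\excur$. Follow $[y,y']$ from $y$ until it is about to leave $K$. At that moment we are on a level line $J\subset K$. On one side of $J$ there is a collar where $f<-\ell$, so $K$ does not meet this side of $J$. Travel along $J$ to the last point of the segment that belongs to $J$. The rest of the segment avoids $J$ and ends in $K$. It therefore lies on the other side of $J$, and it starts inside $K$. Repeat the operation. Each level line meeting $[y,y']$ is used at most once, and all these lines are covered by the cells of $\cC(S_z)$. This proves the claim.

If $v\in D(0,\rho_0)$, then $n\leq\rho_0+1$. So $u,v\in\Sigma_0$ and $d_\ell(u,v)\leq Y_0$. Otherwise the common component $K$ of $u$ and $v$ is not contained in $D(0,\rho_0)$. Either $u\in\cG$, or $K$ leaves the maximal obstacle containing $u$. By \eqref{eq:collar}, $K$ meets $\cG$ in both cases, so it contains $\cG$ by Lemma \ref{lem:repair}. The claim then gives $d_\ell(u,0^*)\leq Y_0$ and $d_\ell(z_n^*,v)\leq Y_{z_n}$.
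\end{proof}

To bound lengths we count intersections with lines. If $Z$ is a subset of a $\cC^1$ curve with unit tangent $\mathbf t$, and $e$ is a unit vector, the area formula reads
\[
\int_Z|\mathbf t\cdot e^\perp|=\int_\R\#\big(Z\cap(se^\perp+\R e)\big)\,ds=:I(Z,e).
\]
So for two non-parallel unit vectors,
\begin{equation}\label{eq:crofton}
\len(Z)\leq C(e,e')\left(I(Z,e)+I(Z,e')\right).
\end{equation}
Combining such a formula with Rolle's theorem is classical, see \cite{AADLM}. By using many directions at once we force all partial derivatives to be small, in the spirit of \cite{Yom84}.

\begin{lemma}\label{lem:flat}
There is $A=A(m)$ with the following property. Let $g$ be $\cC^{m-1}$ near a square $Q$ of side $\delta$, with $0$ as a regular value. Assume that $D^{m-1}g$ is $\alpha$-H\"older on $Q$ with constant $H$, where $0<\alpha<1$. If $\{g=0\}\cap Q$ has length larger than $A\delta$, then
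\[
\sup_Q|D^ig|\leq AH\delta^{m-1+\alpha-i}\qquad(0\leq i\leq m-1).
\]
\end{lemma}
\begin{proof}
Fix $m+1$ pairwise non-parallel unit vectors. If for two of them every parallel line contained fewer than $m$ zeros of $g$ in $Q$, then \eqref{eq:crofton} would bound the length by $C(m)\delta$. So if $A$ is large, for $m$ of these vectors $e$ some line parallel to $e$ contains $m$ zeros in $Q$. By Rolle's theorem, $\partial_e^ig$ vanishes somewhere in $Q$ for each such $e$ and each $i\leq m-1$.

A homogeneous polynomial of degree $i\leq m-1$ in two variables is determined by its values at $m$ pairwise non-parallel vectors. Hence $\sup_Q|D^ig|$ is at most $C(m)$ times the oscillation of $D^ig$ on $Q$. This oscillation is at most $2H\delta^\alpha$ if $i=m-1$, and at most $2\delta\sup_Q|D^{i+1}g|$ if $i<m-1$. We conclude by downward induction on $i$.
\end{proof}

\subsection{Control of the length of the level lines}
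\begin{proposition}\label{prop:moments}
For every $0<\nu<\nu_m$ we have $\E[L_Q^\nu]<\infty$.
\end{proposition}
\begin{proof}
Fix $\alpha\in(0,1)$ and let $H$ be the $\alpha$-H\"older constant of $D^{m-1}f$ on $Q$. Cut $Q$ into $j^2$ squares of side $a/j$. If $L_Q>Aaj$, then Lemma \ref{lem:flat} applies to $g=f+\ell$ in one of them. If moreover $H\leq j^{1-\alpha}$, then at the center of this square each of the $i+1$ partial derivatives of order $i$ of $g$ has modulus at most $Cj^{-(m-i)+2(1-\alpha)}$, for all $i\leq m-1$. These derivatives have a bounded joint density, and
\[
\sum_{i=0}^{m-1}(i+1)(m-i)=\frac{m(m+1)(m+2)}6=\nu_m+2.
\]
A union bound over the $j^2$ centers gives
\[
\Proba{L_Q>Aaj}\leq\Proba{H>j^{1-\alpha}}+Cj^{-\nu_m+m(m+1)(1-\alpha)}.
\]
The first term decays faster than any power of $j$, and $\alpha$ can be taken close to $1$.
\end{proof}

In the analytic case we use Jensen's formula, as is done for zeros of Gaussian processes in \cite{BDFZ20,Pri20}.

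\begin{proposition}\label{prop:expmoments}
Under Assumption \ref{ass:analytic}, there are $\lambda,C>0$ such that for every finite set $S$ of cells,
\[
\E\Big[\exp\Big(\lambda\sum_{Q\in S}L_Q\Big)\Big]\leq e^{C|S|}.
\]
\end{proposition}
\begin{proof}
The formula $f(\zeta)=\int q(\zeta-y)W(dy)$ extends $f$ holomorphically to $\{|\operatorname{Im}\zeta|<b_0\}$. Recall that $2a<b_0$. For $p\in\R^2$ and a coordinate vector $e$, Jensen's formula bounds the number of zeros of $f+\ell$ on $[p,p+ae]$ by
\[
\frac1{\log2}\left(\frac1{2\pi}\int_0^{2\pi}\log|f(p+2a\exp(i\phi)e)+\ell|\,d\phi-\log|f(p)+\ell|\right).
\]
Identify each cell with its lower left corner $z$. We use \eqref{eq:crofton} for the two coordinate directions, and the inequality $\log t\leq t$. This shows that $\sum_{Q\in S}L_Q$ is at most a constant times an average of variables of the form
\[
\sum_{z\in S}|f(z+\zeta)+\ell|-\sum_{z\in S}\log|f(z+p)+\ell|,\qquad p\in\R^2,\quad|\operatorname{Im}\zeta|\leq2a,
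\]
with respect to a deterministic probability measure on $(p,\zeta)$. By convexity and Cauchy--Schwarz, it is enough to prove that for small $\lambda$, uniformly in $p$ and $\zeta$,
\begin{equation}\label{eq:two}
\E\exp\Big(\lambda\sum_{z\in S}|f(z+\zeta)|\Big)\leq C^{|S|},\qquad\E\prod_{z\in S}|f(z+p)+\ell|^{-\lambda}\leq C^{|S|}.
\end{equation}

The sum in the first bound is at most the maximum, over $4^{|S|}$ choices of signs, of $\sum_z(\pm\operatorname{Re}f(z+\zeta)\pm\operatorname{Im}f(z+\zeta))$. Each of these variables is a centered Gaussian with variance at most $2\int(\sum_z|q(z+\zeta-y)|)^2dy\leq C|S|$. The first bound follows.

For the second one, split $S$ into a bounded number of $\Delta$-separated sets. By H\"older's inequality it is enough to treat one such set, with an exponent $\lambda'\leq1/2$. By Lemma \ref{lem:nondeg}, the vector $(f(z+p))_z$ then has the law of $(X_z+\sqrt c\,Z_z)_z$, where the $Z_z$ are independent standard Gaussians, independent of $X$. We condition on $X$ and use $\sup_{t\in\R}\E|t+\sqrt c\,Z_z|^{-\lambda'}\leq C$.
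\end{proof}

\begin{proposition}\label{prop:Y}
We have $\E[Y_0^\nu]<\infty$ for $1\leq\nu<\nu_m$. Under Assumption \ref{ass:analytic}, $\Proba{Y_0>t}\leq Ce^{-ct}$.
\end{proposition}
\begin{proof}
The set of cells $X=S_0\cup\cC(S_0)$ is connected and contains $[0,a]^2$. If $\rho_0\leq t$, then $S_0$ is contained in a deterministic set of $Ct$ cells. So \eqref{eq:rho} and Proposition \ref{prop:peierls} give $\Proba{|X|>t}\leq Ce^{-ct}$. In particular $\Proba{Q\in X}$ decays exponentially in the distance from $Q$ to $0$. For $\nu<\nu'<\nu_m$, the inequalities of Minkowski and H\"older give
\[
\Big\|\sum_{Q\in X}L_Q\Big\|_{L^\nu}\leq\sum_Q\|L_Q\|_{L^{\nu'}}\,\Proba{Q\in X}^{1/\nu-1/\nu'}<\infty.
\]
There are at most $C^k$ connected sets of at most $k$ cells containing $[0,a]^2$. Under Assumption \ref{ass:analytic}, Proposition \ref{prop:expmoments} therefore gives, for $\kappa>0$,
\[
\mathbb P\Big[\sum_{Q\in X}L_Q>t\Big]\leq\Proba{|X|>\kappa t}+e^{C\kappa t-\lambda t}.
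\]
We take $\kappa$ small. In both cases the term $\rho_0+5$ is controlled by \eqref{eq:rho}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Given $\ell>0$, choose $\ell_0\in(0,\ell)$ and write $\mu=\mu(\ell)$. The law of $f$ is invariant under rotations, so we may take $x=x_n$. The bound \eqref{eq:lower} follows from \eqref{eq:bulklow}.

\emph{The upper tail.} Choose $\eps'>0$ with $(1-2\eps')(\mu+\eps)>\mu$. For $t\geq(\mu+\eps)n$, Lemma \ref{lem:decomp} and \eqref{eq:bulkup} give
\begin{align}
&\Proba{\exists u\in D(0,1),\ \exists v\in D(x,1),\ u\leftrightarrow v,\ d_\ell(u,v)>t}\nonumber\\
&\qquad\leq\Proba{T_n(\ell)>(1-2\eps')t}+2\,\Proba{Y_0>\eps't}\leq Ce^{-ct}+2\,\Proba{Y_0>\eps't}.\label{eq:uniform}
\end{align}
With Proposition \ref{prop:Y}, this proves \eqref{eq:poly} and \eqref{eq:exp}. By \eqref{eq:connect}, the bounds \eqref{eq:lower} and \eqref{eq:poly} characterize $\mu(\ell)$. So $\mu(\ell)$ does not depend on $\ell_0$ or $a$, and it is continuous on $(0,\infty)$ by Proposition \ref{prop:bulk}.

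\emph{Almost sure convergence.} Since $\nu_m>2$, the bounds \eqref{eq:bulklow} and \eqref{eq:uniform}, with $n=|x|$ and $t=(\mu+\eps)|x|$, are summable over $x\in\Z^2\setminus\{0\}$. The discs $D(x,1)$, $x\in\Z^2$, cover the plane. The Borel--Cantelli lemma gives the convergence for all $u\in D(0,1)$ in the unbounded component. Stationarity extends it to all $u$ in this component.

\emph{The inequality $\mu>1$.} Let $k=\lfloor n\rfloor$. To a sequence of integers $j_0=0,j_1,\dots,j_k$ we associate the segments $I_i=\{i\}\times[j_i-1,j_i+1]$, $1\leq i\leq k$. By the Cameron--Martin theorem, $p=\Proba{f\leq-\ell-1\text{ on }I_i}$ is positive. With probability at least $p/2$, at least $pk/2$ of the segments have this property. A cell meets at most one of them. So Lemma \ref{lem:iso}, with $\delta=1/2$ and $pk/4$ cells, gives
\begin{equation}\label{eq:gates}
\Proba{\text{all the $I_i$ meet }\excur}\leq Ce^{-cn},
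\end{equation}
uniformly in the sequence.

Let $\eps<1$ and consider a path in $\excur$ from $0$ to $x_n$ of length at most $(1+\eps)n$. Its second coordinate has total variation at most $n\sqrt{(1+\eps)^2-1}\leq2\sqrt\eps\,n$. Let $(i,y_i)$ be its first point with abscissa $i$. Set $j_i=j_{i-1}$ if $|y_i-j_{i-1}|\leq1$, and let $j_i$ be an integer nearest to $y_i$ otherwise. The path meets all the $I_i$. Between two successive updates, $y_i$ moves by some amount $h\geq1/2$ and $j_i$ moves by at most $h+1\leq3h$. Thus $\sum_i|j_i-j_{i-1}|\leq N:=\lceil6\sqrt\eps\,n\rceil$. There are at most $2^N\binom{k+N}{N}$ such sequences. For small $\eps$, a union bound with \eqref{eq:gates} shows that $\Proba{d_\ell(0,x_n)<(1+\eps)n}\to0$. By \eqref{eq:connect} and \eqref{eq:poly}, this forces $\mu\geq1+\eps$.
\end{proof}

\section{Proof of the lower bounds}\label{sec:sharp}
\subsection{A long corridor}
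\begin{proof}[Proof of Theorem \ref{thm:sharp}, part 1]
Choose $w\geq1$ with $\int_{D(0,w/2)}q\geq\frac34\int q$, and let $x=(n,0)$ with $t\geq n\geq2w$. Consider the polygonal lines
\begin{align*}
\Gamma_-&:\ (-t,w)\to(w,w)\to(w,-w)\to(-t,-w),\\
\Gamma_+&:\ 0\to(-t-w,0)\to(-t-w,2w)\to(n,2w)\to x.
\end{align*}
They are at distance $w$ from each other, and every path from $0$ to $x$ that avoids $\Gamma_-$ has length at least $2t$.

Choose $M$ such that $|f|\leq M$ on a unit disc with probability at least $1/2$. By the Gaussian correlation inequality for symmetric convex events \cite{Roy14}, $|f|\leq M$ on $\Gamma_+\cup\Gamma_-$ with probability at least $e^{-Ct}$. Let $\psi$ equal $\pm A$ on the open $(w/2)$-neighborhood of $\Gamma_\pm$ and $0$ elsewhere, where $\frac A2\int q>M+\ell$. Then $\pm q\star\psi>M+\ell$ on $\Gamma_\pm$, and $\|\psi\|_2^2\leq Ct$. By \eqref{eq:CM}, with probability at least $e^{-Ct}$ we have $|f-q\star\psi|\leq M$ on both lines. On this event $\Gamma_+\subset\excur$ and $\Gamma_-\cap\excur=\emptyset$.
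\end{proof}

\subsection{A small maze around the origin}
Fix once and for all a smooth, radial, non-zero function $\varphi\geq0$ supported in $D(0,1/2)$. The next lemma says that critical paths of $\varphi\star W$ are long. It is an instance of the argument of Aizenman and Burchard \cite{AB99}, which was applied to Gaussian fields in \cite{V24}. We prove the quantitative form that we need at the end of the section.

\begin{lemma}\label{lem:maze}
Let $F$ have the law of $\varphi\star W$. There are an integer $R\geq 2$ and constants $b>0$ and $\sigma\in(0,1/2)$ such that, if $N$ is a large power of $R$ and $N\leq N'\leq N^2$, then with probability at least $N^{-b}$ both of the following hold:
\begin{itemize}
\item some path in $\{F\geq0\}$ joins $0$ to $\partial D(0,N')$;
\item every path in $\{F\geq-N^{-2}\}$ from $0$ to $\partial D(0,N)$ has length at least $N^{1+2\sigma}$.
\end{itemize}
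\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:sharp}, part 2]
The field will be a smooth field plus faint copies of $F$ at very small scales. At a polynomial cost, we make the smooth part so close to $-\ell$ near the origin that one of these copies decides the shape of $\excur$ there.

\emph{Step 1: the field.} Let $q_0$ be smooth and radial, positive on $\{10<|y|<11\}$ and zero elsewhere. We choose inductively very large powers $N_1<N_2<\cdots$ of $R$, and we set
\[
r_k=N_k^{-1-\sigma},\qquad q_k=r_k^{m+1}\varphi(\cdot/r_k),\qquad q=q_0+\sum_{k\geq1}q_k.
\]
We require $\sum_ir_i\leq1$ and $\sum_{i>k}r_i\leq e^{-N_k}$. The $\cC^m$ norm of $q_k$ is at most $Cr_k$, so $q$ satisfies Assumption \ref{ass:main}. It is supported in $D(0,11)$. The $k$-th point of the theorem is $x=(N_k^{\sigma/2},0)$. Below, $M_k,M_k',A_k,t_k,c_k$ are positive constants that depend only on $m$, $k$ and $N_1,\dots,N_{k-1}$, and $N_k$ is taken large in terms of them.

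Fix $k\geq\ell$ and write $N=N_k$ and $r=r_k$. Set
\[
\eps=r^{m+2},\qquad\tau=\eps N^{-3}=N^{-\kappa},\qquad\kappa=(m+2)(1+\sigma)+3,\qquad K=\lceil\kappa/(2\sigma)\rceil,
\]
and consider the radii $\rho=rN=N^{-\sigma}$ and $\rho'=(\eps N)^{1/(2K)}$. Then $\rho^{2K}\leq\tau$, the radius $\rho'$ is a negative power of $N$, and $N\leq\rho'/r\leq N^2$. We decompose
\[
f=g+\eps F(\cdot/r)+g',\qquad g=\sum_{i<k}q_i\star W,\qquad g'=\sum_{i>k}q_i\star W,
\]
where $F$ has the law of $\varphi\star W$.

\emph{Step 2: a finite-dimensional space of shifts.} Convolution with $q_0$ is a bijection of the polynomials of degree at most $2K$, since it is triangular with diagonal $\int q_0>0$. For such a polynomial $P=q_0\star\tilde P$, set $\psi_P=\tilde P\,\mathbf 1_{\{7\leq|y|\leq14\}}$. Then $q\star\psi_P$ equals $P$ on $D(0,3)$ and vanishes outside $D(0,25)$. Also set $\psi_+=\mathbf 1_{\{13\leq|y|\leq120\}}$. Then $q\star\psi_+$ is non-negative, vanishes on $D(0,2)$, and is at least a universal $c>0$ on $\{3\leq|y|\leq100\}$.

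Let $\mathcal H\subset L^2$ be spanned by $\psi_+$ and the $\psi_P$. Write $W=W^\perp+\xi$, where $\xi$ is a standard Gaussian vector of $\mathcal H$, independent of $W^\perp$.

\emph{Step 3: an event of polynomial probability.} Let $G$ be the event that:
\begin{enumerate}
\item[(a)] $F$ has the two properties of Lemma \ref{lem:maze}, with $N'=\rho'/r$;
\item[(b)] a path in $\excur\cap\{|y|\geq100\}$ joins $x$ to $\partial D(0,100)$;
\item[(c)] $\|g\|_{\cC^{2K}(D(0,100))}\leq M_k$ and $\|\xi\|_2\leq M_k$;
\item[(d)] $|F(\cdot/r)|\leq N$ and $|g'|\leq\tau$ on $D(0,100)$.
\end{enumerate}
Split $g=g_{\rm in}+g_{\rm out}$ according to the white noise inside and outside $D(0,2\rho')$. The event (a) depends only on the inside noise, while (b), $g_{\rm out}$ and $\xi$ depend only on the outside noise. By \eqref{eq:connect}, (b) has probability at least some $c(q,\ell)>0$ for large $k$. Choose $M_k$ so that, with probability at least $1-1/k$, both $\|\xi\|_2$ and $\|g_{\rm out}\|_{\cC^{2K}(D(0,100))}$ are at most $M_k-1$.

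By Borell--TIS, the same norm of $g_{\rm in}$ exceeds $1$ with probability at most $\exp(-c_k/\rho'^2)$. By Borell--TIS for $F$ and Markov's inequality for $g'$, (d) fails with probability at most $Cr^{-2}e^{-cN^2}+Ce^{-N}/\tau$. For large $N_k$ these errors add up to less than $N^{-b}/k$. Hence, for large $k$,
\[
\Proba{G}\geq(c(q,\ell)-2/k)N^{-b}\geq N^{-b-1}.
\]

\emph{Step 4: shifting the noise.} Suppose that $G$ holds. Let $P_g$ be the Taylor polynomial of $g$ at $0$ of degree $2K-1$. Let $\Xi\subset\mathcal H$ be the set of functions $\psi=\psi_P+t\psi_+$ with
\[
P=-\ell-P_g+P_0+A|y|^{2K},\qquad A\in[A_k,A_k+1],\qquad t\in[t_k,t_k+1],
\]
where $P_0$ ranges over the polynomials of degree less than $2K$ with $\tau\leq P_0\leq2\tau$ on $D(0,3)$. The space of polynomials of degree less than $2K$ has dimension $K(2K+1)$. So $\Xi$ has volume at least $c_k\tau^{K(2K+1)}$, and it lies in the ball of radius $M_k'$ of $\mathcal H$.

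Take $\psi\in\Xi$ and let $\tilde f=f+q\star\psi$. By Taylor's formula, (c) and (d), for a suitable $A_k$ we have
\begin{align*}
\tilde f(y)+\ell&\geq\eps F(y/r)+|y|^{2K}&&\text{on }D(0,3),\\
\tilde f(y)+\ell&\leq\eps F(y/r)+3\tau+M_k'\rho^{2K}\leq\eps\left(F(y/r)+N^{-2}\right)&&\text{on }D(0,\rho).
\end{align*}
By the first inequality and (a), the set $\{\tilde f\geq-\ell\}$ contains a path from $0$ to $\partial D(0,\rho')$. By the same inequality and (d), it contains the annulus $\{\rho'\leq|y|\leq3\}$. If $t_k$ is large enough, it also contains $\{3\leq|y|\leq100\}$. Finally $\tilde f\geq f$ on $\{|y|\geq100\}$, so it contains the path given by (b). Thus $0$ and $x$ are connected for $\tilde f$. By the second inequality and (a), their chemical distance is at least $rN^{1+2\sigma}=N^\sigma=|x|^2$.

\emph{Step 5: conclusion.} With probability at least $\Proba{G}$, the noise $W^\perp$ is such that $G$ holds for some value $\xi_0$ of $\xi$. Then $\|\xi_0\|_2\leq M_k$, and by Step 4 the event of the theorem holds whenever $\xi\in\xi_0+\Xi$. The density of $\xi$ is at least $c_k$ on this set. By Fubini's theorem,
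\[
\Proba{0\leftrightarrow x,\ d_\ell(0,x)\geq|x|^2}\geq c_k^2\,\tau^{K(2K+1)}N^{-b-1}\geq N^{-\kappa K(2K+1)-b-2}.
\]
The constants $\sigma$ and $b$ are universal, $\kappa$ and $K$ are at most a universal multiple of $m$, and $N=|x|^{2/\sigma}$. This gives the result.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:maze}]
Increasing crossing events of $F$ are positively correlated (Pitt's FKG inequality, see \cite{RV19}). We glue $O(\log N)$ crossings of rectangles at dyadic scales to the event that $F\geq0$ on $D(0,1)$. By Theorem \ref{thm:crossing}, this shows that $0$ is joined to $\partial D(0,N^2)$ in $\{F\geq0\}$ with probability at least $2N^{-b}$, for some $b>0$ and all large $N$. So it is enough to show that the second property fails with probability at most $N^{-b}$.

Let $N=R^J$ and $E=\{F\geq-N^{-2}\}$. On a square of side at most $N$, the constant $N^{-2}$ equals $\varphi\star\psi$ for some $\psi$ with $\|\psi\|_2\leq C/N$. By Theorem \ref{thm:crossing} and the total variation bound, for large $N$ the set $E$ joins two given opposite sides of such a square with probability at most $1-c$.

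\emph{Straight scales are rare.} Let $w\in\Z^2$ and $1\leq j\leq J$. Consider the rectangles of length $R^j/5$ and width $5R^{j-1/2}$, with center in $R^{j-1}\Z^2$ and angle in $R^{-1}\Z\cap[0,\pi]$, that are contained in the annulus $\{R^j/5\leq|y-w|\leq3R^j\}$. There are at most $CR^3$ of them. Say that $j$ is \emph{straight} for $w$ if $E$ crosses one of them lengthwise. Such a crossing traverses $c\sqrt R$ given squares at mutual distances at least $1$, and the restrictions of $F$ to these squares are independent. So $j$ is straight with probability at most $CR^3e^{-c\sqrt R}$. For large $R$, these events are independent for different $j$. The probability that some $w\in\Z^2\cap D(0,N+1)$ has at least $J/2$ straight scales is therefore at most
\[
CR^{2J}\,2^J\left(CR^3e^{-c\sqrt R}\right)^{J/2}\leq N^{-b},
\]
once $R$ is fixed large enough. We assume from now on that there is no such $w$.

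\emph{Cutting a path.} A \emph{$j$-piece} is a path run from a point $u$ until it first hits $\partial D(u,R^j)$. Cut a $j$-piece into successive $(j-1)$-pieces, called its children, and an incomplete remainder. By the triangle inequality there are at least $R$ children.

Suppose that a $j$-piece in $E$ from $u$ to $v$ has exactly $R$ children. Each of its points $y$ then satisfies $|y-u|+|y-v|\leq(R+3)R^{j-1}$. So the piece stays within distance $2R^{j-1/2}$ of the line through $u$ and $v$. Let $w\in\Z^2$ be within distance $1$ of the piece. The segment $[u,v]$ lies in $D(w,2R^j+1)$, and it contains a segment of length $R^j/4$ at distance at least $R^j/4$ from $w$. Rounding the center and the angle of this segment, we find for large $R$ one of the above rectangles that the piece crosses lengthwise. So $j$ is straight for $w$.

Now take a path in $E$ from $0$ to $\partial D(0,N)$, stopped at its first hitting time. It is a $J$-piece, and repeated cutting gives a tree of depth $J$. The leaves are $0$-pieces. They have length at least $1$ and use non-overlapping time intervals. Given a leaf, let $w\in\Z^2$ be within distance $1$ of it. Fewer than $J/2$ scales are straight for $w$, so at least $J/2$ ancestors of the leaf have $R+1$ children or more. If we descend from the root by choosing children uniformly, each leaf is thus reached with probability at most $(R(R+1))^{-J/2}$. Hence there are at least $(R(R+1))^{J/2}=N^{1+2\sigma}$ leaves, where $\sigma=\frac{\log(1+1/R)}{4\log R}$.
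\end{proof}

\end{document}
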